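\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cind}{\textrm{c-}\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{p}}
\newcommand{\p}{\varpi}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\apart}{\mathcal{A}}
\newcommand{\buil}{\mathcal{B}}
\newcommand{\KT}{\mathsf{K}}
\newcommand{\NT}{\mathsf{N}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
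\newtheorem{egr}[theorem]{Example}
\newenvironment{example}{\begin{egr}}{\hfill\qedsymbol\end{egr}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the unicity of types]{A short proof of the unicity of types for toral supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latham and Nevins proved the unicity of types for tame toral supercuspidal representations, of any length, of a semisimple simply connected $p$-adic group, under a condition on depth. We give a short proof of their theorem, under the same condition, in which the given representation is never twisted or compared with another one. We also obtain an exact criterion for strong unicity. An example in $\Sp_6$ shows that their sufficient condition for it, that the torus fix only the closure of one facet, is not necessary.
\end{abstract}

\maketitle

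\section{Introduction}

Let $G$ be a semisimple simply connected $p$-adic group and $\pi$ an irreducible supercuspidal representation of $G$. The Bernstein block of $\pi$ consists of the direct sums of copies of $\pi$ \cite{Bernstein1984}. Thus an irreducible representation $\sigma$ of a compact open subgroup $K$ is a \emph{type} for $\pi$ exactly when $\cind_K^G\sigma$ is such a direct sum. The construction of J.~Adler \cite{Adler1998} and J.K.~Yu \cite{Yu2001} produces $\pi$ in the form $\cind_{\KT}^G\kappa$, and so supplies a type $(\KT,\kappa)$. The conjecture of \emph{unicity of types} asserts that every type for $\pi$ on a maximal compact open subgroup is induced from a conjugate of this one. One says that $\pi$ has the \emph{strong unicity property} if each maximal compact open subgroup carries at most one type for $\pi$, up to $G$-conjugacy.

Unicity was proven for $\GL_2$ by G.~Henniart, in the appendix to \cite{BreuilMezard2002}, for $\GL_n$ by V.~Pa\v{s}k\={u}nas \cite{Paskunas2005}, and in depth zero by P.~Latham \cite{Latham2017}. P.~Latham and M.~Nevins \cite{LathamNevins2019} then treated \emph{toral} representations, those whose twisted Levi sequence begins with an anisotropic maximal torus $T$. They exclude a Mackey component of $\pi$ by exhibiting it in a second supercuspidal representation, obtained by twisting the datum by a character of $T$. To see that this second representation differs from $\pi$, they use the equivalence theorem of J.~Hakim and F.~Murnaghan \cite{HakimMurnaghan2008} and the results on refactorization in \cite{Murnaghan2011}. Their sequel \cite{LathamNevins2021} extends this strategy, which goes back to \cite{Paskunas2005}, to general tame data by perturbing the simple character.

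Our strategy is to work with $\pi$ alone. Let $x$ be the point of the building $\buil(G)$ attached to $T$, let $r_0=2s_0$ be the depth of the first character $\phi_0$ of the datum, and set $\NT=\KT\cap G_{x,s_0}$. The restriction of $\kappa$ to $\NT$ is irreducible and occurs once in $\pi$, so every $\NT$-map from $\kappa$ to a sum of copies of $\pi$ is a $\KT$-map. If $\sigma$ is a type on the stabilizer $G_y$ of a vertex, then $\cind_{G_y}^G\sigma$ is such a sum, and it is graded by the orbit of $y$. Cut an embedding of $\kappa$ down to a single $\NT$-orbit in its support. The result is still a $\KT$-map, so that orbit is $\KT$-stable. The condition on depth then forces it to be one point, and unicity follows.

To state the result (Theorem~\ref{T:unicity}), write $\buil^T$ for the set of points of $\buil(G)$ fixed by $T$, and $c_T$ for its simplicial radius about $x$ (Definition~\ref{D:radius}).

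\begin{theorem*}
Let $\pi=\cind_{\KT}^G\kappa$ be a toral supercuspidal representation with torus $T$, and suppose $r_0>2c_T$. Then $z\mapsto (G_z,\Ind_{\KT}^{G_z}\kappa)$ is a bijection from the vertices of $\buil^T$ onto the $G$-conjugacy classes of types for $\pi$ on maximal compact open subgroups. In particular, $\pi$ satisfies the unicity conjecture. It has the strong unicity property if and only if no two distinct vertices of $\buil^T$ are $G$-conjugate, and this holds whenever $\buil^T$ is the closure of a single facet.
\end{theorem*}

This contains the main result, Theorem~7.3, of \cite{LathamNevins2019}, whose arXiv version we cite throughout. The statement in the introduction of that paper makes one further assertion, absent from its Theorem~7.3: that strong unicity holds \emph{only} if $\buil^T$ is the closure of a single facet. That assertion is false, as we show in Example~\ref{Ex:Sp6}, and the criterion above replaces it.

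Beyond the construction of $\pi$, the proof uses only basic Bruhat--Tits theory and Yu's bound on the intertwining of one generic character. This bound is already a step in proving that $\pi$ is irreducible, so it underlies \cite{LathamNevins2019} as well. The passage from it to multiplicity one follows \cite[\S4]{Yu2001} and J.~Fintzen's account \cite[\S3]{Fintzen2021}. The idea of testing a point on the geodesic issuing from $x$ comes from \cite[Lemma~5.1 and Proposition~7.2]{LathamNevins2019}. We give both arguments in full. The new step is the truncation to an $\NT$-orbit, which removes the need for twisted data, the equivalence theorem and refactorization.

Sections~\ref{S:notation} and \ref{S:construction} fix notation and state what we quote about the construction. The proof occupies Sections~\ref{S:multiplicity} to \ref{S:unicity}, and Section~\ref{S:example} contains the example. The condition on depth enters only through Lemma~\ref{L:orbits}; we do not address whether unicity holds without it.

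\section{Notation}\label{S:notation}

Let $F$ be a nonarchimedean local field with ring of integers $\R$, maximal ideal $\PP=\p\R$ and residual characteristic $p$. Its valuation $\nu$ satisfies $\nu(\p)=1$ and is extended to all finite extensions. Representations are smooth and complex. An \emph{$H$-map} is an $H$-equivariant linear map, and ${}^gH=gHg^{-1}$. If $(\sigma,W)$ is a representation of a compact open subgroup $K$ of $G$, we realize $\cind_K^G\sigma$ on
$$
\mathbb{C}[G]\otimes_{\mathbb{C}[K]}W=\bigoplus_{g\in G/K}gW.
$$

Throughout, $G$ is the group of $F$-points of a semisimple simply connected $F$-group. The map $y\mapsto G_y$ is then a bijection from the vertices of $\buil(G)$ to the maximal compact open subgroups of $G$, and distinct vertices of a facet are never $G$-conjugate \cite{Tits1979}.

Let $\apart$ be the apartment of a maximal split torus $S$, with root system $\Phi_{\apart}$. An affine root $\psi$ has a gradient $\dot\psi\in\Phi_\apart$, and its affine root subgroup $G_\psi$ fixes every $u\in\apart$ with $\psi(u)\geq0$. For $x\in\apart$ and $s>0$, the Moy--Prasad subgroup $G_{x,s}$ is generated by the $G_\psi$ with $\psi(x)\geq s$, together with a bounded subgroup of the centralizer of $S$, which fixes $\apart$ pointwise \cite{MoyPrasad1994}.

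\section{Toral supercuspidal representations}\label{S:construction}

A \emph{toral supercuspidal datum} consists of
\begin{itemize}
\item tamely ramified twisted Levi subgroups $T=G^0\subsetneq G^1\subsetneq\cdots\subsetneq G^d=G$, where $d\geq1$ and $T$ is an anisotropic maximal torus;
\item for $0\leq i<d$, a character $\phi_i$ of $G^i$ that is $G^{i+1}$-generic of depth $r_i$, where $0<r_0<\cdots<r_{d-1}$.
\end{itemize}
Genericity is meant in the sense of \cite[\S\S8--9]{Yu2001}, relative to the point $x\in\buil^T$ that is the image of the building of $T$. Fix such a datum, put $s_i=r_i/2$, and define the compact open subgroups
$$
\KT=TG^1_{x,s_0}\cdots G^d_{x,s_{d-1}}\subseteq TG_{x,s_0},
\qquad \NT=\KT\cap G_{x,s_0}.
$$
For $0\leq i<d$, Yu defines subgroups
$$
\J^{i+1}_+\subseteq\J^{i+1}\subseteq G^{i+1}_{x,s_i}\subseteq\NT,
$$
a character $\hat\phi_i$ of $\J^{i+1}_+$, and a finite-dimensional representation $(\kappa_i,V_i)$ of $\KT$. Set $\kappa=\kappa_0\otimes\cdots\otimes\kappa_{d-1}$, acting on $V=V_0\otimes\cdots\otimes V_{d-1}$. The representation
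$$
\pi=\cind_{\KT}^G\kappa=\bigoplus_{g\in G/\KT}gV
$$
is irreducible and supercuspidal (\cite[Theorem~15.1]{Yu2001}, \cite[Theorem~3.1]{Fintzen2021}). We need three properties of the construction.

\begin{enumerate}
\item[(Y1)] The group $\J^{i+1}$ acts irreducibly on $V_i$, by a character or a Heisenberg representation, and $\J^{i+1}_+$ acts on $V_i$ through $\hat\phi_i$.
\item[(Y2)] For $j\neq i$, the group $\J^{i+1}$ acts on $V_j$ by scalars: trivially if $j<i$, and through $\phi_j$ if $j>i$.
\item[(Y3)] If $g\in G^{i+1}$ and $\hat\phi_i(h)=\hat\phi_i(g^{-1}hg)$ for all $h\in\J^{i+1}_+\cap{}^g\J^{i+1}_+$, then $g\in G^{i+1}_{x,s_i}\,G^i\,G^{i+1}_{x,s_i}$.
\end{enumerate}

The first two belong to the definition of $\kappa$; see \cite[\S\S4, 11]{Yu2001} or \cite[\S2]{Fintzen2021}. The third is part of \cite[Theorem~9.4]{Yu2001}, in the form stated in \cite[Lemma~3.4]{Fintzen2021}. Our proof places no condition on $p$ beyond that needed to construct $\pi$, and it never uses how $T$ acts on $V$.

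\section{A result on multiplicity}\label{S:multiplicity}

\begin{proposition}\label{P:multiplicity}
Every $\NT$-map $V\to\pi$ is a scalar multiple of the inclusion. Consequently, every $\NT$-map from $V$ to a direct sum of copies of $\pi$ is a $\KT$-map.
\end{proposition}

\begin{proof}
Let $I$ be the set of $g\in G$ such that $\Hom_{\NT\cap{}^g\NT}(V,gV)\neq0$; it is a union of $\NT$-double cosets. Suppose $g\in I\cap G^{i+1}$. By (Y1) and (Y2), $\J^{i+1}_+$ acts on $V$ through the character $\theta=\hat\phi_i\prod_{j>i}\phi_j$, so $\theta(h)=\theta(g^{-1}hg)$ for $h\in\J^{i+1}_+\cap{}^g\J^{i+1}_+$. For $j>i$, $\phi_j$ is a character of the group $G^j$, which contains $g$ and $h$, so these factors cancel. Now (Y3) gives $g\in\NT G^i\NT$. Thus $I\cap G^{i+1}\subseteq\NT(I\cap G^i)\NT$, and descending from $G^d=G$ we obtain $I\subseteq\NT T\NT\subseteq\KT$.

Let $f\colon V\to\pi$ be an $\NT$-map. Its component in $gV$ is an $(\NT\cap{}^g\NT)$-map, so it vanishes unless $g\in I\subseteq\KT$. Hence $f\in\End_{\NT}(V)$. By (Y1), (Y2) and Burnside's theorem, $\kappa(\J^{i+1})$ spans $1\otimes\cdots\otimes\End(V_i)\otimes\cdots\otimes1$. These subalgebras generate $\End(V)$ and commute with $f$, so $f$ is a scalar. The second statement follows by projecting to each copy of $\pi$.
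\end{proof}

\section{Stabilizers and orbits}\label{S:orbits}

We recall the simplicial radius from \cite[Definition~5.2]{LathamNevins2019}.

\begin{definition}\label{D:radius}
For an apartment $\apart$ containing $x$ and a point $u\in\apart$, put
$$
|u|_\apart=\max\{\alpha(u-x)\mid\alpha\in\Phi_\apart\},
$$
read as $0$ if $\Phi_\apart$ is empty. The \emph{simplicial radius} $c_T$ is the supremum of $|u|_\apart$ over all apartments $\apart\ni x$ and all $u\in\apart\cap\buil^T$.
\end{definition}

\begin{lemma}\label{L:orbits}
Let $s>c_T$ and $z\in\buil(G)$. If $Tz\subseteq G_{x,s}z$, then $TG_{x,s}$ fixes $z$.
\end{lemma}

\begin{proof}
Choose an apartment $\apart$ containing $x$ and $z$. The group $G_{x,s}$ fixes each $u\in\apart$ with $|u|_\apart\leq s$, because $\psi(x)\geq s$ implies
$$
\psi(u)=\psi(x)+\dot\psi(u-x)\geq s-|u|_\apart\geq0.
$$
Suppose $|z|_\apart>s$, and let $u$ be the point of the geodesic $[x,z]$ with $|u|_\apart=s$. Given $t\in T$, choose $n\in G_{x,s}$ with $tz=nz$. The isometries $t$ and $n$ agree at $x$ and at $z$, hence on $[x,z]$, so $tu=nu=u$. Thus $u\in\buil^T$, contradicting $s>c_T$. Therefore $|z|_\apart\leq s$, and $Tz\subseteq G_{x,s}z=\{z\}$.
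\end{proof}

\section{Unicity results}\label{S:unicity}

For a vertex $z$ fixed by $\KT$, write $\tau_z=\Ind_{\KT}^{G_z}\kappa$.

\begin{theorem}\label{T:unicity}
Let $\pi$ arise from a toral supercuspidal datum with $r_0>2c_T$.
\begin{enumerate}
\item[(a)] Each vertex $z$ of $\buil^T$ is fixed by $\KT$, and $(G_z,\tau_z)$ is a type for $\pi$.
\item[(b)] Each type for $\pi$ on a maximal compact open subgroup is $G$-conjugate to $(G_z,\tau_z)$ for exactly one vertex $z$ of $\buil^T$. In particular, $\pi$ satisfies the unicity conjecture.
\item[(c)] Strong unicity holds for $\pi$ if and only if no two distinct vertices of $\buil^T$ are $G$-conjugate. In particular, it holds if $\buil^T$ is the closure of a single facet.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $Tz=\{z\}$, Lemma~\ref{L:orbits} with $s=s_0$ shows that $\KT$ fixes $z$. By transitivity of induction $\cind_{G_z}^G\tau_z\cong\pi$, so $\tau_z$ is irreducible and is a type.

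(b) Let $\sigma$ be a type on $G_y$, acting on $W$. Writing $W_{gy}=gW$, we have
$$
\Pi:=\cind_{G_y}^G\sigma=\bigoplus_{u\in Gy}W_u,
$$
and each pair $(G_u,W_u)$ is $G$-conjugate to $(G_y,\sigma)$. A linear map $f\colon V\to\Pi$ has components $f_u\colon V\to W_u$; call $\{u\mid f_u\neq0\}$ its \emph{support}. A $\KT$-map satisfies $f_{ku}(kv)=kf_u(v)$ for $k\in\KT$, so its support is $\KT$-stable.

As $\Pi$ is a direct sum of copies of $\pi$, there is a nonzero $\KT$-map $f\colon V\to\Pi$. Choose $z$ in its support, and set
$$
f'=\sum_{u\in\NT z}f_u .
$$
This is an $\NT$-map, hence a $\KT$-map by Proposition~\ref{P:multiplicity}. Its support $\NT z$ is therefore $\KT$-stable. In particular $Tz\subseteq\NT z\subseteq G_{x,s_0}z$, so $\KT$ fixes $z$ by Lemma~\ref{L:orbits}. Now $f_z\colon V\to W_z$ is a nonzero $\KT$-map, and Frobenius reciprocity gives a nonzero $G_z$-map $\tau_z\to W_z$. Both sides are irreducible, so $W_z\cong\tau_z$.

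It remains to see that $z$ is unique. Since $\Hom_{G_z}(\tau_z,\pi)\cong\End_G(\pi)=\mathbb{C}$, the only copy of $\tau_z$ in $\pi$ is $U_z=\bigoplus_{h\in G_z/\KT}hV$. So if $g$ conjugates $(G_z,\tau_z)$ to $(G_{z'},\tau_{z'})$, then $gU_z=U_{z'}\supseteq V$. This forces $1\in gG_z$, whence $G_{z'}={}^gG_z=G_z$ and $z'=z$.

(c) By (a) and (b), the types on $G_y$, up to $G$-conjugacy, correspond bijectively to the points of $Gy\cap\buil^T$. This set has at most one element when $\buil^T$ is the closure of a facet.
\end{proof}

\begin{remark}
One recovers the description of Mackey components in \cite{LathamNevins2019}. By the proof of (b), the $G_y$-subspaces of $\pi$ that afford types are exactly the spaces $gU_{g^{-1}y}$ with $g^{-1}y\in\buil^T$, and such a space is the Mackey component indexed by $G_yg\KT$. No other component contains a type.
\end{remark}

\section{Strong unicity beyond a single facet}\label{S:example}

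The closure of an alcove meets every $G$-orbit of vertices. So if $\buil^T$ contains an alcove, the criterion of Theorem~\ref{T:unicity}(c) does say that $\buil^T$ is the closure of a single facet. In general it is weaker, as we now show.

\begin{example}\label{Ex:Sp6}
Let $p$ be odd, let $\lambda^2=\p$, and let $\delta^2$ be a nonsquare unit of $F$. Put $E_1=F(\lambda)$, $E_2=F(\lambda,\delta)$ and $A=E_1\times E_2$. Let $a\mapsto\bar a$ be the involution of the $F$-algebra $A$ that negates $\lambda$ in $E_1$, and that fixes $\lambda$ and negates $\delta$ in $E_2$. The element $c=(\lambda^{-1},\delta\lambda^{-1})$ satisfies $\bar c=-c$, so
$$
\langle u,v\rangle=\tr_{A/F}(cu\bar v)
$$
is a symplectic form on $A$. Let $G=\Sp(A)\cong\Sp_6(F)$. Then
$$
T=\{t\in A\mid t\bar t=1\}=T_1\times T_2
$$
is an anisotropic maximal torus of $G$, split by the tame extension $E_2$.

\emph{The fixed vertices.} Since $(1,-1)\in T$, the ring $\R[T]\subseteq A$ equals $\R[T_1]\times\R[T_2]$. Let $b$ be $\lambda\in E_1$, or one of $\delta,\delta\lambda\in E_2$. Then $\bar b=-b$ and $1-b^2\in\R^\times$. The element $t=(1+b)/(1-b)$ lies in the corresponding $T_i$ and satisfies $t-t^{-1}=4b/(1-b^2)$, so $b\in\R[T_i]$. Hence $\R[T]=\R_{E_1}\times\R_{E_2}$, and the $T$-stable lattices in $A$ are the
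$$
L_{m,n}=\lambda^m\R_{E_1}\times\lambda^n\R_{E_2},\qquad m,n\in\mathbb{Z}.
$$
Write $L^\#=\{v\in A\mid\langle L,v\rangle\subseteq\R\}$. The different of each $E_i/F$ is generated by $\lambda$, so $L_{m,n}^\#=L_{-m,-n}$.

In the lattice model of $\buil(G)$ (see \cite[Chapter~20]{Garrett1997}), the vertices are the lattices $L$ with $\p L^\#\subseteq L\subseteq L^\#$, and the vertices of a facet form a chain under inclusion. Thus $\buil^T$ has exactly four vertices,
$$
L_{0,0},\quad L_{1,0},\quad L_{0,1},\quad L_{1,1}.
$$
On these the $G$-invariant $\dim_{\R/\PP}L^\#/L$ takes the values $0,2,4,6$, so no two are conjugate. Yet neither of $L_{1,0}$ and $L_{0,1}$ contains the other, so $\buil^T$ is not the closure of a facet.

\emph{A datum of large depth.} As $\buil^T$ is bounded, we may choose an integer $k>2c_T$. Put $r_0=k$ and $r_1=k+\frac12$, and define elements of $\mathrm{Lie}(T)\subseteq A$ by
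$$
X_0=\p^{-k}(0,\delta),\qquad X_1=\p^{-k-1}(\lambda,\delta\lambda).
$$
The weights of $T$ on $A\otimes_FE_2$ are $\pm\ep_1,\pm\ep_2,\pm\ep_3$, where $\ep_1$ and $\ep_2$ are the projections to $E_1$ and $E_2$, and $\ep_3$ is $\ep_2$ followed by the automorphism negating both $\lambda$ and $\delta$. In these coordinates
$$
X_0=\p^{-k}(0,\delta,-\delta),\qquad X_1=\p^{-k-1}\lambda\,(1,\delta,\delta).
$$
The centralizer $G^1$ of $X_1$ is therefore a tame twisted Levi subgroup with roots $\pm(\ep_2-\ep_3)$. With $G^0=T$ and $G^2=G$, we read off that for $i=0,1$,
\begin{equation}\label{E:generic}
\nu(d\alpha(X_i))=-r_i\quad\text{for every root $\alpha$ of $G^{i+1}$ that is not a root of $G^i$.}
\end{equation}

The group $G^i$ consists of the $A_i$-linear elements of $G$, where $A_0=A$ and $A_1=F[X_1]=F(\lambda)\times F(\delta\lambda)$. Let $\Lambda$ be an additive character of $F$ that is trivial on $\PP$ but not on $\R$. Choose a character $\chi_i$ of $A_i^\times$ such that $\chi_i(1+b)=\Lambda(\tr_{A_i/F}(X_ib))$ whenever both components of $b$ have valuation at least $r_i$, and set $\phi_i=\chi_i\circ\det_{A_i}$. For $g\in G^i_{x,r_i}$ the eigenvalues of $g-1$ have valuation at least $r_i$, so
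$$
\phi_i(g)=\Lambda\bigl(\Tr(X_i(g-1))\bigr),
$$
where $\Tr$ is the trace on $\End_F(A)$. Thus $\phi_i$ is trivial on $G^i_{x,r_i+}$ and is realized on $G^i_{x,r_i}$ by the $G^i$-invariant functional $Y\mapsto\Tr(X_iY)$. The value of this functional on the coroot $H_\alpha$ is $d\alpha(X_i)$ or $2\,d\alpha(X_i)$, so \eqref{E:generic} is Yu's genericity condition \textbf{GE1}. By \cite[Lemma~8.1]{Yu2001}, \textbf{GE1} implies the remaining condition \textbf{GE2} unless $p$ is a torsion prime for the dual root datum of $G^{i+1}$, and here no odd prime is one.

Hence $((T,G^1,G),(\phi_0,\phi_1))$ is a toral supercuspidal datum with $r_0>2c_T$. By Theorem~\ref{T:unicity}(c), the resulting representation has the strong unicity property, although $\buil^T$ is not the closure of a single facet.
\end{example}

\end{document}
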